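\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\en}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\A}{\bm{A}}\newcommand{\B}{\bm{B}}\newcommand{\D}{\bm{D}}
\newcommand{\F}{\bm{F}}\newcommand{\G}{\bm{G}}\newcommand{\bH}{\bm{H}}
\newcommand{\I}{\bm{I}}\newcommand{\M}{\bm{M}}\newcommand{\N}{\bm{N}}
\newcommand{\bP}{\bm{P}}\newcommand{\Q}{\bm{Q}}\newcommand{\bS}{\bm{S}}
\newcommand{\T}{\bm{T}}\newcommand{\U}{\bm{U}}\newcommand{\W}{\bm{W}}
\newcommand{\X}{\bm{X}}\newcommand{\Y}{\bm{Y}}\newcommand{\Z}{\bm{Z}}
\newcommand{\bXi}{\bm{\Xi}}\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bD}{\bm{\Delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
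\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Optimal concentration inequalities\\ for random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X_1,\dots,\X_n$ be independent $d\times d$ random matrices with mean $\X$ and spectral norm at most $L$, and let $\Z_n=(\I+\frac1n\X_n)\cdots(\I+\frac1n\X_1)$. We show that, at confidence level $1-\delta$, the worst-case value of $\|\Z_n-e^{\X}\|$ is
\[
(e^L-1)\min\Big\{1,\ \sqrt{\frac{(1+L)\log(4d/\delta)}{n}}+\frac{L^2}{n}\Big\}
\]
up to universal constants, for all $n$, $d$, $L$ and all $\delta\le 1/4$. This replaces the factor $Le^L$ in the leading term of earlier bounds by $Le^L/\sqrt{1+L}$, and completes the answer to a question of Henriksen and Ward. We also prove a matrix Bernstein inequality for $\Z_n$ in terms of its true matrix variance, and find the exact leading constant when $\log(1/\delta)$ dominates $\log d$. The main step shows that $\Z_n-\E\Z_n$ lies within $O(Le^L\log(4d/\delta)/n)$ of a sum of independent matrices. It rests on an energy identity for contractions and the matrix Freedman inequality.
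\end{abstract}

\section{Introduction}

Let $x_1,x_2,\dots$ be i.i.d.\ real random variables with mean $m$ and $|x_k|\le L$. Taking logarithms and applying the central limit theorem shows that
\[
\sqrt n\,\Big(\prod_{k=1}^n\Big(1+\frac{x_k}{n}\Big)-e^m\Big)
\]
is asymptotically normal with variance $e^{2m}\operatorname{Var}(x_1)$. Since $\operatorname{Var}(x_1)\le L^2-m^2$, with equality when $x_1=\pm L$, the largest possible limiting variance is
\begin{equation}\label{eq:sigma}
\sigma_L^2=\max_{0\le m\le L}(L^2-m^2)e^{2m}.
\end{equation}
For large $L$ this has order $Le^{2L}$, not $L^2e^{2L}$: a mean close to $L$ leaves little room for fluctuation.

We study the matrix version of this problem. Let $\X_1,\dots,\X_n$ be independent real or complex $d\times d$ random matrices with
\begin{equation}\label{eq:assume}
\E\X_k=\X\qquad\text{and}\qquad\norm{\X_k}\le L\qquad(1\le k\le n),
\end{equation}
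and put
\[
\Z_n=\Big(\I+\frac1n\X_n\Big)\cdots\Big(\I+\frac1n\X_1\Big).
\]
Such products arise in Oja's algorithm and other stochastic iterations. Henriksen and Ward \cite{HW} bounded $\|\Z_n-e^{\X}\|$ by $Le^Ln^{-1/2}$ times powers of $\log n$ and $\log(d/\delta)$, under a condition that forces $n$ to be exponentially large in $L$. They asked whether the factors $\log n$ and $\log d$ are needed, and whether the dependence on $L$ can be improved. Kathuria, Mukherjee and Srivastava \cite{KMS} removed the powers of $\log n$, obtaining the rate $Le^L\sqrt{\log(d/\delta)/n}$. Independently, Huang, Niles-Weed, Tropp and Ward proved the following, which is the strongest earlier result known to us.

\begin{prop}[{\cite[Theorem I]{HNTW}}]\label{prop:hntw}
Suppose that the $\X_k$ are independent, $\E\X_k=\X$ and $\norm{\X_k-\X}\le b$. Let $\mu=\norm{\X}$. For $0\le t\le e$,
\[
\Prob\big[\norm{\Z_n-\E\Z_n}\ge te^{\mu}\big]\le(d+e)\exp\Big(\frac{-nt^2}{2e^2b^2}\Big).
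\]
\end{prop}

Under \eqref{eq:assume} this still gives the factor $Le^L$, because a matrix can have a large mean in one direction and large fluctuations in another. For $\X_k=\operatorname{diag}(L,\pm L)$ with a fair sign, one has $\mu=b=L$. We show that the scalar tradeoff nevertheless survives, and we determine the rate in all four parameters.

Let $\err(n,d,L,\delta)$ be the infimum of those $t$ for which $\Prob[\|\Z_n-e^{\X}\|>t]\le\delta$ holds for every independent sequence satisfying \eqref{eq:assume}. Throughout the paper,
\[
\ell=\log(4d/\delta),\qquad \tau_L=\frac{Le^L}{\sqrt{1+L}}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
For all $n,d\ge1$, $L>0$ and $\delta\in(0,1)$,
\begin{equation}\label{eq:main}
\err(n,d,L,\delta)\le\tau_L\sqrt{\frac{2\ell}{n}}+\frac{64Le^L\ell}{n}+\frac{L^2e^L}{2n}.
\end{equation}
Moreover, let
\[
\Phi=\Phi(n,d,L,\delta)=(e^L-1)\min\Big\{1,\ \sqrt{\frac{(1+L)\ell}{n}}+\frac{L^2}{n}\Big\}.
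\]
Then $\err(n,d,L,\delta)\le67\,\Phi$. If $\delta\le1/4$, then also $\err(n,d,L,\delta)\ge c\,\Phi$, where $c>0$ is a universal constant. The lower bound is witnessed by i.i.d.\ real diagonal matrices.
\end{theorem}

Thus the factor $\log d$ is necessary, and the dependence on $L$ improves by exactly $\sqrt{1+L}$. For $L\ge1$ and small $\epsilon$, the number of factors needed to guarantee error $\epsilon e^L$ has order $L\ell/\epsilon^2+L^2/\epsilon$, whereas the earlier bounds ask for $L^2\ell/\epsilon^2$. Integrating the upper bound over $\delta$, and using Markov's inequality for the lower bound, shows that the worst-case value of $\E\|\Z_n-e^{\X}\|$ has order $\Phi(n,d,L,1/4)$.

Behind Theorem \ref{thm:main} is an inequality that adapts to the distribution of the factors. For a random matrix $\M$ with centering $\M_0=\M-\E\M$, define the matrix variance
\[
v(\M)=\max\big\{\norm{\E\M_0^*\M_0},\ \norm{\E\M_0\M_0^*}\big\}.
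\]

\begin{theorem}[Bernstein inequality for products]\label{thm:bernstein}
Assume \eqref{eq:assume} and let $\delta\in(0,1)$. With probability at least $1-\delta$,
\[
\norm{\Z_n-\E\Z_n}\le\sqrt{2\,v(\Z_n)\,\ell}+\frac{64Le^L\ell}{n}.
\]
\end{theorem}

This has the same form and the same leading constant as the matrix Bernstein inequality for sums. Note that $2Le^L/n$ bounds the effect of changing one factor, and that $v(\Z_n)\le\E\norm{\Z_n-\E\Z_n}^2$ by Jensen's inequality. Our third result concerns the leading constant in the worst case.

\begin{theorem}[Leading constant]\label{thm:constant}
For all $n,d\ge1$, $L>0$ and $\delta\in(0,1)$,
\begin{equation}\label{eq:weak}
\err(n,d,L,\delta)\le\sigma_L\sqrt{\frac{2\log(2/\delta)}{n}}+2\tau_L\sqrt{\frac{2\log(2d)}{n}}+\frac{64Le^L\ell}{n}+\frac{L^2e^L}{2n}.
\end{equation}
Fix $L$, and let $n$, $d$ and $\delta\le1/4$ vary so that $\ell\to\infty$ and $\ell/n\to0$. Then
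\[
\sigma_L-o(1)\le\frac{\err(n,d,L,\delta)}{\sqrt{2\ell/n}}\le\tau_L+o(1),\qquad\text{and}\qquad\tau_L\le\sqrt e\,\sigma_L .
\]
If in addition $\log d=o(\ell)$, the ratio converges to the scalar constant $\sigma_L$.
\end{theorem}

\begin{remark}
The limit $\Z_n\to e^{\X}$ goes back to Berger \cite{Ber} and to Emme and Hubert \cite{EH}. Martingale methods were applied to $\Z_n$ in \cite{HNTW,KMS}, and \cite{KMS} already uses the matrix Freedman inequality. Expanding a product in its centered factors is a standard device in stochastic approximation \cite{AMP,DMNSSW}, and Lambert and Paquette \cite[Section 4]{LP} control successive remainders of such an expansion by martingales and stopping times. Baghal \cite{Bag} used the decay of the mean to obtain bounds independent of the number of factors, with polynomial dependence on $d$, for products of matrices $\I-\alpha\X_k$ with $\X_k\succeq0$. The energy that we use comes from the classical isometric dilation of a contraction \cite{SNF}. Our contribution is to charge the variance of each factor to this energy, and to show that the energy bound passes from one order of the expansion to the next.
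\end{remark}

\noindent\textbf{Notation.} We write $\norm{\cdot}$ for the spectral norm of a matrix and the Euclidean norm of a vector, and $\preceq$ for the semidefinite order. A contraction is a matrix of norm at most $1$. Bounds on random matrices hold almost surely. Note that $\ell>1$.

\section{Preliminaries}

We use three concentration inequalities. Each is stated as a bound on quantiles. This form follows from the published one because $t=\sqrt{2ax}+bx$ satisfies $t^2/(2a+bt)\ge x$.

\begin{prop}[Matrix Bernstein {\cite[Theorem 6.1.1]{Tro15}}]\label{prop:bern}
Let $\bS$ be a finite sum of independent, centered $d\times d$ random matrices of norm at most $R$. For $x>0$, with probability at least $1-2de^{-x}$,
\[
\norm{\bS}\le\sqrt{2v(\bS)x}+\tfrac23Rx .
\]
Also, $\E\norm{\bS}\le\sqrt{2v(\bS)\log(2d)}+\tfrac13R\log(2d)$.
\end{prop}

\begin{prop}[Matrix Freedman {\cite[Theorem 1.2]{Tro11}}]\label{prop:freedman}
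Let $\bD_1,\dots,\bD_n$ be Hermitian $d\times d$ martingale differences with $\lambda_{\max}(\bD_k)\le R$ and $\sum_k\E_{k-1}\bD_k^2\preceq V\I$, where $\E_{k-1}$ is conditional expectation given the past. For $x>0$, with probability at least $1-de^{-x}$,
\[
\max_{k\le n}\lambda_{\max}(\bD_1+\dots+\bD_k)\le\sqrt{2Vx}+\tfrac23Rx .
\]
\end{prop}

\begin{prop}[Klein--Rio {\cite[Theorem 1.1(c)]{KR}}]\label{prop:kr}
Let $\bS$ be as in Proposition \ref{prop:bern}, and suppose that $\E|u^*\bS w|^2\le V$ for all unit vectors $u,w$. For $x>0$, with probability at least $1-e^{-x}$,
\[
\norm{\bS}\le\E\norm{\bS}+\sqrt{2(V+2R\,\E\norm{\bS})x}+3Rx .
\]
\end{prop}

\noindent Here the theorem of \cite{KR} is applied to the supremum of $\operatorname{Re}(u^*\bS w)/R$ over a countable dense set of pairs of unit vectors. For the lower bounds we use a binomial estimate.

\begin{prop}[Slud \cite{Slud}]\label{prop:slud}
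Let $N$ be binomial with parameters $n$ and $0<q\le1/2$, and let $g$ be standard normal. For every integer $h$ with $nq\le h\le n(1-q)$,
\[
\Prob[N\ge h]\ge\Prob\Big[g\ge\frac{h-nq}{\sqrt{nq(1-q)}}\Big].
\]
\end{prop}

Finally, put $\A=\I+\frac1n\X$, so that $\E\Z_n=\A^n$. By \cite[Lemma 1]{HW},
\begin{equation}\label{eq:bias}
\|\E\Z_n-e^{\X}\|\le\frac{L^2e^L}{2n}.
\end{equation}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

The part of $\Z_n$ that is linear in the centered factors is the independent sum
\begin{equation}\label{eq:S}
\bS_n=\frac1n\sum_{k=1}^n\A^{n-k}(\X_k-\X)\A^{k-1}.
\end{equation}
We split the error as
\[
\Z_n-e^{\X}=\bS_n+(\Z_n-\E\Z_n-\bS_n)+(\E\Z_n-e^{\X}).
\]
The last term is covered by \eqref{eq:bias}. The first is covered by Proposition \ref{prop:bern} once we know that $v(\bS_n)\le\tau_L^2/n$ (Lemma \ref{lem:strong}). The main work is to bound the middle term by $O(Le^L\ell/n)$ without losing a further power of $L$.

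After division by $1+L/n$, every factor is a contraction. Its variance in any direction is then at most $L/n$ times the squared length that its mean removes from that direction (Lemma \ref{lem:avg}). A unit vector can lose at most $1$ in total, so the accumulated variance is $L/n$, rather than the $L^2/n$ obtained by adding norms. To apply this to random trajectories, we track the length that remains together with the length that has been lost. Measured in this way, each order of the expansion is smaller than the previous one by a factor $O(\sqrt{L\ell/n})$ (Proposition \ref{prop:step}). Two steps give the required bound.

\section{Key Ingredients}

We begin with two variance bounds, which are proved in the appendices.

\begin{lemma}\label{lem:strong}
Under \eqref{eq:assume}, $v(\bS_n)\le\tau_L^2/n$.
\end{lemma}

\begin{lemma}\label{lem:weak}
Under \eqref{eq:assume}, $\E|u^*\bS_nw|^2\le\sigma_L^2/n$ for all unit vectors $u,w$.
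\end{lemma}

The rest of this section concerns general independent $d\times d$ random matrices $\Y_1,\dots,\Y_n$, whose means may differ. Write $\B_k=\E\Y_k$ and $\bXi_k=\Y_k-\B_k$. For $\kappa>0$, call the sequence \emph{$\kappa$-dissipative} if, for every $k$,
\begin{equation}\label{eq:diss}
\norm{\bXi_k}\le2\kappa,\qquad
\E\bXi_k^*\bXi_k\preceq\kappa(\I-\B_k^*\B_k),\qquad
\E\bXi_k\bXi_k^*\preceq\kappa(\I-\B_k\B_k^*).
\end{equation}
This forces $\norm{\B_k}\le1$.

\begin{lemma}\label{lem:avg}
If $\Y_k=(1-p)\I+p\W_k$, where $0<p\le1$ and the $\W_k$ are independent random contractions, then the sequence is $p$-dissipative.
\end{lemma}

\begin{proof}
Let $\W=\E\W_k$. Then $\norm{\bXi_k}=p\norm{\W_k-\W}\le2p$. Convexity of the squared Euclidean norm gives $\B_k^*\B_k\preceq(1-p)\I+p\W^*\W$. Hence
\[
\E\bXi_k^*\bXi_k=p^2(\E\W_k^*\W_k-\W^*\W)\preceq p^2(\I-\W^*\W)\preceq p(\I-\B_k^*\B_k).
\]
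The same argument applies to the adjoints.
\end{proof}

Fix a $\kappa$-dissipative sequence, and let $\D_k=(\I-\B_k^*\B_k)^{1/2}$. For any sequence $\F=(\F_0,\dots,\F_n)$ of $d\times d$ matrices, define its \emph{energy} at time $k$ by
\[
\bG_k(\F)=\F_k^*\F_k+\sum_{j=1}^k\F_{j-1}^*\D_j^2\F_{j-1},\qquad\en{\F}{k}=\norm{\bG_k(\F)}^{1/2}.
\]
The number $\en{\F}{k}$ is the spectral norm of the block column with entries $\D_1\F_0,\dots,\D_k\F_{k-1},\F_k$. It therefore satisfies the triangle inequality, and $\norm{\F_k}\le\en{\F}{k}$. From the definition, and from $\D_k^2\preceq\I$,
\begin{align}
\bG_k(\F)-\bG_{k-1}(\F)&=\F_k^*\F_k-(\B_k\F_{k-1})^*(\B_k\F_{k-1}),\label{eq:incr}\\
\sum_{j=1}^k\F_{j-1}^*\D_j^2\F_{j-1}&\preceq\bG_{k-1}(\F).\label{eq:lost}
\end{align}

The next proposition is the central estimate. A sequence $\bH$ is \emph{adapted} if each $\bH_k$ is a function of $\Y_1,\dots,\Y_k$.

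\begin{prop}\label{prop:step}
Suppose that $\kappa\ell\le1/32$, and put $\varepsilon=4\sqrt{\kappa\ell}$. Let $\bH$ be adapted, let $a>0$, and define
\[
\F_0=0,\qquad\F_k=\B_k\F_{k-1}+\bXi_k\bH_{k-1}.
\]
With probability at least $1-de^{-\ell}$, the following implication holds for all $1\le k\le n$ simultaneously:
\[
\max_{0\le j<k}\en{\bH}{j}\le a\quad\Longrightarrow\quad\en{\F}{k}\le\varepsilon a .
\]
\end{prop}

\begin{proof}
By scaling we may take $a=1$. Let $\chi_k$ be the indicator of the event that $\en{\bH}{j}\le1$ and $\en{\F}{j}\le\varepsilon$ for all $j<k$. It is determined by $\Y_1,\dots,\Y_{k-1}$ and is nonincreasing in $k$. Set
\[
\Q_k=\chi_k\bXi_k\bH_{k-1},\qquad\N_k=\F_{k-1}^*\B_k^*\Q_k,\qquad\U_k=\N_k+\N_k^*+\Q_k^*\Q_k .
\]
Then $\norm{\Q_k}\le2\kappa$, $\norm{\N_k}\le2\kappa\varepsilon$ and $\E_{k-1}\N_k=0$. By \eqref{eq:incr},
\begin{equation}\label{eq:sumU}
\bG_k(\F)=\U_1+\dots+\U_k\qquad\text{whenever }\chi_k=1 .
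\end{equation}
Applying \eqref{eq:lost} at the last index with $\chi_k=1$, if there is one, gives
\begin{equation}\label{eq:budget}
\sum_{k=1}^n\chi_k\bH_{k-1}^*\D_k^2\bH_{k-1}\preceq\I,\qquad
\sum_{k=1}^n\chi_k\F_{k-1}^*\D_k^2\F_{k-1}\preceq\varepsilon^2\I .
\end{equation}
We deduce four bounds.
\begin{enumerate}
\item By \eqref{eq:diss}, $\E_{k-1}\Q_k^*\Q_k\preceq\kappa\chi_k\bH_{k-1}^*\D_k^2\bH_{k-1}$. So \eqref{eq:budget} gives $\sum_k\E_{k-1}\Q_k^*\Q_k\preceq\kappa\I$.
\item Since $(\Q_k^*\Q_k)^2\preceq4\kappa^2\Q_k^*\Q_k$, we have $\sum_k\E_{k-1}(\Q_k^*\Q_k)^2\preceq4\kappa^3\I$.
\item Since $\N_k^*\N_k\preceq\varepsilon^2\Q_k^*\Q_k$, we have $\sum_k\E_{k-1}\N_k^*\N_k\preceq\kappa\varepsilon^2\I$.
\item Since $\chi_k\bH_{k-1}\bH_{k-1}^*\preceq\I$, the last condition in \eqref{eq:diss} gives
\[
\E_{k-1}\N_k\N_k^*\preceq\kappa\chi_k\F_{k-1}^*\B_k^*(\I-\B_k\B_k^*)\B_k\F_{k-1}.
\]
Now $\B_k^*(\I-\B_k\B_k^*)\B_k=\D_k^2-\D_k^4\preceq\D_k^2$. So \eqref{eq:budget} gives $\sum_k\E_{k-1}\N_k\N_k^*\preceq\kappa\varepsilon^2\I$.
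\end{enumerate}
Put $\beta=2\varepsilon+2\kappa$. The Cauchy--Schwarz inequality with weights $\varepsilon,\varepsilon,2\kappa$ yields
\[
\U_k^2\preceq\beta\Big(\frac{\N_k^*\N_k}{\varepsilon}+\frac{\N_k\N_k^*}{\varepsilon}+\frac{(\Q_k^*\Q_k)^2}{2\kappa}\Big).
\]
Consider the Hermitian martingale differences $\bD_k=\U_k-\E_{k-1}\U_k$, and note that $\E_{k-1}\U_k=\E_{k-1}\Q_k^*\Q_k\succeq0$. They satisfy
\[
\lambda_{\max}(\bD_k)\le4\kappa\varepsilon+4\kappa^2=2\kappa\beta,\qquad
\sum_k\E_{k-1}\bD_k^2\preceq\sum_k\E_{k-1}\U_k^2\preceq\kappa\beta^2\I,
\]
where the last step uses bounds 2--4. By Proposition \ref{prop:freedman} and bound 1, with probability at least $1-de^{-\ell}$,
\begin{equation}\label{eq:good}
\max_{k\le n}\lambda_{\max}(\U_1+\dots+\U_k)\le\kappa+\beta\Big(\sqrt{2\kappa\ell}+\frac43\kappa\ell\Big).
\end{equation}
Write $x=\kappa\ell$, so that $\kappa\le x$ and $\sqrt x<0.18$. Then $\beta\le8.36\sqrt x$ and $\sqrt{2x}+\frac43x\le1.66\sqrt x$. The right side of \eqref{eq:good} is therefore less than $15x<\varepsilon^2$.

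Suppose now that \eqref{eq:good} holds and that $\en{\bH}{j}\le1$ for all $j<k$. We show by induction that $\en{\F}{i}\le\varepsilon$ for $0\le i\le k$. This is clear for $i=0$. If it holds at all indices below $i$, then $\chi_i=1$, and \eqref{eq:sumU} and \eqref{eq:good} give $\bG_i(\F)\preceq\varepsilon^2\I$.
\end{proof}

Applying this twice linearizes the product. The resulting bounds do not involve the number of factors.

\begin{prop}\label{prop:linear}
Let $\Y_1,\dots,\Y_n$ be $\kappa$-dissipative, with $\kappa\ell\le1/32$. Put
\[
\bP_k=\Y_k\cdots\Y_1,\qquad\T_k=\sum_{j=1}^k\B_k\cdots\B_{j+1}\,\bXi_j\,\B_{j-1}\cdots\B_1 .
\]
With probability at least $1-\delta/2$,
\[
\max_{k\le n}\norm{\bP_k-\E\bP_k}\le14\sqrt{\kappa\ell}\qquad\text{and}\qquad
\max_{k\le n}\norm{\bP_k-\E\bP_k-\T_k}\le55\,\kappa\ell .
\]
\end{prop}

\begin{proof}
Set $\bP_0=\I$ and $\T_0=0$. Let $\F_k=\bP_k-\E\bP_k$ and $\G_k=\F_k-\T_k$. Since $\E\bP_k=\B_k\E\bP_{k-1}$ and $\T_k=\B_k\T_{k-1}+\bXi_k\E\bP_{k-1}$, we have $\F_0=\G_0=0$ and
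\[
\F_k=\B_k\F_{k-1}+\bXi_k\bP_{k-1},\qquad\G_k=\B_k\G_{k-1}+\bXi_k\F_{k-1}.
\]
By \eqref{eq:incr}, $\en{\E\bP}{k}=1$ for every $k$.

Let $\varepsilon=4\sqrt{\kappa\ell}\le1/\sqrt2$ and $a=1/(1-\varepsilon)\le2+\sqrt2$. Apply Proposition \ref{prop:step} to the first recursion with threshold $a$, and to the second with threshold $\varepsilon a$. Both conclusions hold with probability at least $1-2de^{-\ell}=1-\delta/2$, and we work on this event.

We have $\en{\bP}{0}=1\le a$. If $\en{\bP}{j}\le a$ for all $j<k$, then $\en{\F}{k}\le\varepsilon a$, and so $\en{\bP}{k}\le1+\varepsilon a=a$. By induction, $\en{\F}{k}\le\varepsilon a$ for all $k$. The second application then gives $\en{\G}{k}\le\varepsilon^2a$ for all $k$. Finally, $4a<14$ and $16a<55$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:constant}}

\subsection{Upper bounds}

We first specialize Proposition \ref{prop:linear} to $\Z_n$. Let
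\begin{equation}\label{eq:norm}
\rho=1+\frac Ln,\qquad p=\frac{L}{n+L},\qquad
\Y_k=\rho^{-1}\Big(\I+\frac1n\X_k\Big)=(1-p)\I+p\,\frac{\X_k}{L}.
\end{equation}

\begin{corollary}\label{cor:linear}
Assume \eqref{eq:assume}. If $p\ell\le1/32$, then with probability at least $1-\delta/2$,
\[
\norm{\Z_n-\E\Z_n-\bS_n}\le\frac{55Le^L\ell}{n}.
\]
If $p\ell>1/32$, then $\norm{\Z_n-\E\Z_n}\le64Le^L\ell/n$ almost surely.
\end{corollary}

\begin{proof}
The $\Y_k$ are $p$-dissipative by Lemma \ref{lem:avg}. We have $\Z_n=\rho^n\bP_n$, $\bS_n=\rho^n\T_n$ and $\rho^np\le Le^L/n$, so the first claim follows from Proposition \ref{prop:linear}. In the second case, $\bP_n$ is a contraction, so $\norm{\bP_n-\E\bP_n}\le2<64p\ell$.
\end{proof}

In view of \eqref{eq:bias}, the second case of the corollary already gives Theorem \ref{thm:bernstein}, \eqref{eq:main} and \eqref{eq:weak}. In proving these three bounds we may therefore assume $p\ell\le1/32$. Each summand of $\bS_n$ has norm at most $R=2Le^L/n$.

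\begin{proof}[Proof of Theorem \ref{thm:bernstein} and of \eqref{eq:main}]
Combine Corollary \ref{cor:linear} with Proposition \ref{prop:bern} at $x=\ell$. With probability at least $1-\delta$,
\begin{equation}\label{eq:vS}
\norm{\Z_n-\E\Z_n}\le\sqrt{2v(\bS_n)\ell}+\Big(55+\frac43\Big)\frac{Le^L\ell}{n}.
\end{equation}
Lemma \ref{lem:strong} and \eqref{eq:bias} now give \eqref{eq:main}.

For Theorem \ref{thm:bernstein}, let $\G=\Z_n-\E\Z_n-\bS_n$. By independence, $\E[\Z_n-\E\Z_n\mid\X_k]$ is the $k$th summand of \eqref{eq:S}, so $\E[\G\mid\X_k]=0$ for every $k$. Each summand of $\bS_n$ depends on a single $\X_k$, whence $\E\bS_n^*\G=0$ and $\E\bS_n\G^*=0$. Thus
\[
\E(\Z_n-\E\Z_n)^*(\Z_n-\E\Z_n)=\E\bS_n^*\bS_n+\E\G^*\G,
\]
and likewise in the other order. It follows that
\begin{equation}\label{eq:vv}
v(\bS_n)\le v(\Z_n),
\end{equation}
and we substitute this in \eqref{eq:vS}.
\end{proof}

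\begin{proof}[Proof of \eqref{eq:weak}]
Let $x=\log(2/\delta)$, so that $x+\log(2d)=\ell$. Apply Proposition \ref{prop:kr} with the variance bound of Lemma \ref{lem:weak}, and use $2\sqrt{Rx\,\E\norm{\bS_n}}\le\E\norm{\bS_n}+Rx$. With probability at least $1-\delta/2$,
\[
\norm{\bS_n}\le\sigma_L\sqrt{\frac{2x}{n}}+2\,\E\norm{\bS_n}+4Rx
\le\sigma_L\sqrt{\frac{2x}{n}}+2\tau_L\sqrt{\frac{2\log(2d)}{n}}+4R\ell .
\]
The second step uses the expectation bound in Proposition \ref{prop:bern} and Lemma \ref{lem:strong}. Since $4R\ell=8Le^L\ell/n$, Corollary \ref{cor:linear} and \eqref{eq:bias} complete the proof.
\end{proof}

\begin{proof}[Proof that $\err\le67\,\Phi$]
Put $\omega=\sqrt{(1+L)\ell/n}$ and $\lambda=Le^L/(1+L)$. The inequalities $e^L\ge1+L$ and $1-e^{-L}\le\min\{1,L\}$ give
\begin{equation}\label{eq:lambda}
\tfrac12(e^L-1)\le\lambda\le e^L-1 .
\end{equation}
Expanding the product and the exponential shows that $\norm{\Z_n-\I}$ and $\|e^{\X}-\I\|$ are both at most $e^L-1$. So $\err\le2\Phi$ when $\omega+L^2/n\ge1$. Otherwise $\omega<1$, and the right side of \eqref{eq:main} equals
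\[
\lambda\Big(\sqrt2\,\omega+64\omega^2+\frac{L+L^2}{2n}\Big)\le\lambda\Big(67\omega+\frac{L^2}{2n}\Big)\le67\,\Phi ,
\]
where we used $L/n\le\omega^2\le\omega$.
\end{proof}

\subsection{Lower bounds}

Let $\delta\le1/4$, and define $y$ by
\[
\Prob[g\ge y]=\frac{4\delta}{3d}=\frac{16}{3}e^{-\ell}\le\frac13,
\]
where $g$ is standard normal. As a function of $\ell\in[\log16,\infty)$, the number $y$ is positive, continuous and asymptotic to $\sqrt{2\ell}$. Hence $y\ge c_0\sqrt\ell$ for a universal $c_0>0$.

\begin{lemma}\label{lem:lower}
Let $L\le n$ and $0<q\le1/2$. Let $h$ be an integer with $nq\le h\le n(1-q)$ and $h-nq\le y\sqrt{nq(1-q)}$. Then
\[
\err(n,d,L,\delta)\ge e^{L(1-2q)}-e^{L(1-2h/n)} .
\]
\end{lemma}

\begin{proof}
Let the $\X_k$ be diagonal, with all $nd$ diagonal entries independent, equal to $-L$ with probability $q$ and to $L$ otherwise. Then $e^{\X}=e^{L(1-2q)}\I$. If $N_i$ counts the negative entries in position $i$, then
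\[
(\Z_n)_{ii}=(1-L/n)^{N_i}(1+L/n)^{n-N_i}\le e^{L(1-2N_i/n)} .
\]
By Proposition \ref{prop:slud}, $\Prob[N_i\ge h]\ge4\delta/(3d)$. The $N_i$ are independent, so one of them is at least $h$ with probability at least
\[
1-e^{-4\delta/3}>\frac{4\delta/3}{1+4\delta/3}\ge\delta .
\]
On that event the error is at least the stated amount.
\end{proof}

\begin{proof}[Proof that $\err\ge c\,\Phi$]
First take $\X_k=L\I$. We use the bounds $t-\log(1+t)\ge t^2/(2+2t)$ and $1-e^{-t}\ge t/(1+t)$ for $t\ge0$, together with $2L\le n+L^2$. They give
\begin{equation}\label{eq:biaslow}
\err\ge e^L-\Big(1+\frac Ln\Big)^n\ge\frac{e^LL^2}{2n+2L+L^2}\ge\frac{e^L}{5}\min\Big\{1,\frac{L^2}{n}\Big\}.
\end{equation}
This settles the case $L^2\ge n$. If $n=1$ and $L<1$, take $\X_1=\pm L\I$ with a fair sign. The error is then $L\ge(e^L-1)/2\ge\Phi/2$.

It remains to treat $n\ge2$ and $L^2<n$. In this case $L<n$. Choose
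\[
h=\max\Big\{1,\Big\lfloor\frac{n}{2(1+L)}\Big\rfloor\Big\},\qquad
\eta=\frac12\min\Big\{1,\frac{y}{\sqrt h}\Big\},\qquad q=\frac{(1-\eta)h}{n}.
\]
Then $h\le n/2$ and $n/(4(1+L))\le h\le2n/(1+L)$. Also $0<q\le1/2$ and $nq(1-q)\ge h/4$, so that
\[
0\le h-nq=\eta h\le\tfrac12y\sqrt h\le y\sqrt{nq(1-q)} .
\]
Lemma \ref{lem:lower} applies. Since $2Lh/n\le4$, it gives
\[
\err\ge e^{L-2Lh/n}\big(e^{2L\eta h/n}-1\big)\ge e^{L-4}\,\frac{2L\eta h}{n}\ge\frac{\lambda\eta}{2e^4}.
\]
Moreover $y/\sqrt h\ge c_0\omega/\sqrt2$. By \eqref{eq:lambda}, $\err\ge c_1(e^L-1)\min\{1,\omega\}$ for a universal $c_1>0$. Averaging this with \eqref{eq:biaslow} completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:constant}]
The maximum in \eqref{eq:sigma} is attained at the number $m\in(0,L)$ with $m^2+m=L^2$. Thus $\sigma_L^2=me^{2m}$ and $L-m\le1/2$, and
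\[
\frac{\tau_L^2}{\sigma_L^2}=\frac{1+m}{1+L}\,e^{2(L-m)}\le e .
\]
The asymptotic upper bounds follow from \eqref{eq:main} and \eqref{eq:weak}. For the lower bound, take $q=(1-m/L)/2<1/2$ and $h=\lfloor nq+y\sqrt{nq(1-q)}\rfloor$. Then $h-nq\sim\sqrt{2\ell nq(1-q)}$, which tends to infinity and is $o(n)$. So Lemma \ref{lem:lower} eventually applies. As $2L\sqrt{q(1-q)}=\sqrt{L^2-m^2}$, it gives
\[
\err\ge e^m\big(1-e^{-2L(h/n-q)}\big)=(1+o(1))\,\sigma_L\sqrt{\frac{2\ell}{n}} .\qedhere
\]
\end{proof}

\subsection{Two further consequences}

Proposition \ref{prop:linear} also applies under the hypotheses of Proposition \ref{prop:hntw}. It replaces the variance proxy $e^2b^2e^{2\mu}/n$ there by the true variance, up to a term of lower order in $n$.

\begin{corollary}
Under the hypotheses of Proposition \ref{prop:hntw}, suppose that $0<32b(1+b)\ell\le n$. Put $v=\min\{v(\Z_n),\,b^2e^{2\mu}/n\}$. With probability at least $1-\delta$,
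\[
\norm{\Z_n-\E\Z_n}\le\sqrt{2v\ell}+\frac{151\,b(1+b)e^{\mu}\ell}{n}.
\]
\end{corollary}

\begin{proof}
Let $s=n+\mu+1$ and $\Y_k=(n\I+\X_k)/s$. Then $\norm{\bXi_k}\le b/s$ and $\norm{\B_k}\le1-1/s$, so both $\I-\B_k^*\B_k$ and $\I-\B_k\B_k^*$ dominate $\I/s$. Hence \eqref{eq:diss} holds with $\kappa=b(1+b)/n$. Since $(s/n)^n\le e^{\mu+1}$, Proposition \ref{prop:linear} gives $\norm{\Z_n-\E\Z_n-\bS_n}\le55e^{\mu+1}\kappa\ell$ with probability at least $1-\delta/2$. The summands of $\bS_n$ have norm at most $be^\mu/n$. Together with \eqref{eq:vv}, this shows that $v(\bS_n)\le v$. Apply Proposition \ref{prop:bern}, and note that $55e+2/3<151$.
\end{proof}

The products studied in \cite{Bag} arise in stochastic gradient descent for least squares. For them we obtain a bound that is logarithmic in $d$, uniform in time, and free of any spectral gap assumption.

\begin{corollary}
Let $\X_1,\X_2,\dots$ be independent with $0\preceq\X_k\preceq K\I$, let $0<\alpha\le2/K$, and put $\bP_k=(\I-\alpha\X_k)\cdots(\I-\alpha\X_1)$. With probability at least $1-\delta$,
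\[
\sup_{k\ge1}\norm{\bP_k-\E\bP_k}\le10\sqrt{\alpha K\ell}.
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:avg} applies with $p=\alpha K/2$ and $\W_k=\I-2\X_k/K$. If $p\ell\le1/32$, use Proposition \ref{prop:linear} and let $n\to\infty$. Otherwise the right side exceeds $2$, and the bound holds because the $\bP_k$ are contractions.
\end{proof}

\section{Conclusion and Future Directions}

The worst-case rate at which $\Z_n$ approaches $e^{\X}$ is now known up to a universal constant in all four parameters, and commuting matrices already attain it. For an individual distribution, Corollary \ref{cor:linear} reduces the problem to a sum of independent matrices. Any estimate for such sums therefore transfers to $\Z_n$ at the additive cost $O(Le^L\ell/n)$. This includes the inequalities of Brailovskaya and van Handel \cite{BvH}, which can remove the factor $\sqrt{\log d}$ when the summands are sufficiently noncommutative.

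We have not determined the exact leading constant when $\log d$ is comparable to $\ell$. Theorem \ref{thm:constant} places it between $\sigma_L$ and $\tau_L\le\sqrt e\,\sigma_L$, and we do not know whether noncommuting factors can exceed $\sigma_L$ in that regime. We have also made no attempt to optimize the constant $64$.

\appendix

\section{Proof of Lemma \ref{lem:strong}}

Use the normalization \eqref{eq:norm}. Put $\W=\X/L$, $\B=(1-p)\I+p\W$ and $\bXi_k=p(\X_k/L-\W)$, so that $\bS_n=\rho^n\sum_k\B^{n-k}\bXi_k\B^{k-1}$. Fix a unit vector $z$ and let $z_k=\B^kz$. The summands are independent and centered, and $\norm{\B}\le1$. Hence
\begin{equation}\label{eq:Sz}
\E\norm{\bS_nz}^2\le\rho^{2n}\sum_{k=1}^n\E\norm{\bXi_kz_{k-1}}^2
\le\rho^{2n}p^2\sum_{k=1}^n\big(\norm{z_{k-1}}^2-\norm{\W z_{k-1}}^2\big).
\end{equation}
For $0\le\theta<1$ and real $s,t$, the Cauchy--Schwarz inequality with weights $1-p\theta$ and $p\theta$ gives
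\[
\theta\big((1-p)s+pt\big)^2\le\frac{\theta(1-p)^2}{1-p\theta}\,s^2+pt^2 .
\]
(The case $\theta=0$ is trivial.) Equivalently,
\begin{equation}\label{eq:riccati}
p(s^2-t^2)\le\theta's^2-\theta\big((1-p)s+pt\big)^2,\qquad\text{where }\theta'=p+\frac{\theta(1-p)^2}{1-p\theta}.
\end{equation}
We have $1-\theta'=(1-p)(1-\theta)/(1-p\theta)$, and therefore
\[
\frac1{1-\theta'}=\frac1{1-\theta}+\frac{p}{1-p}=\frac1{1-\theta}+\frac Ln .
\]
So the numbers $\theta_j=jL/(n+jL)$ satisfy $\theta_j'=\theta_{j+1}$. Apply \eqref{eq:riccati} with $\theta=\theta_{n-k}$, $s=\norm{z_{k-1}}$ and $t=\norm{\W z_{k-1}}$. Since $\norm{z_k}\le(1-p)s+pt$, we obtain
\[
p\big(\norm{z_{k-1}}^2-\norm{\W z_{k-1}}^2\big)\le\theta_{n-k+1}\norm{z_{k-1}}^2-\theta_{n-k}\norm{z_k}^2 .
\]
Summed over $k$, the right side telescopes to $\theta_n=L/(1+L)$. By \eqref{eq:Sz},
\[
\norm{\E\bS_n^*\bS_n}\le\rho^{2n}p\,\frac{L}{1+L}\le\frac{L^2e^{2L}}{(1+L)n}=\frac{\tau_L^2}{n}.
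\]
The matrix $\bS_n^*$ is the sum \eqref{eq:S} for the sequence $\X_n^*,\dots,\X_1^*$, so the same bound holds for $\norm{\E\bS_n\bS_n^*}$. \qed

\section{Proof of Lemma \ref{lem:weak}}

Let $w_k=\A^{k-1}w$ and $u_k=(\A^*)^{n-k}u$, so that
\[
u^*\bS_nw=\frac1n\sum_{k=1}^nu_k^*(\X_k-\X)w_k .
\]
Define
\[
m_k=\max\Big\{\frac{\norm{\X w_k}}{\norm{w_k}},\ \frac{\norm{\X^*u_k}}{\norm{u_k}}\Big\}\in[0,L],\qquad\bar m=\frac1n\sum_{k=1}^nm_k,
\]
reading $0/0$ as $0$. We have $\E\norm{(\X_k-\X)w_k}^2\le L^2\norm{w_k}^2-\norm{\X w_k}^2$, and similarly for $(\X_k-\X)^*u_k$. Taking the better of these two estimates gives
\[
\E|u_k^*(\X_k-\X)w_k|^2\le\norm{u_k}^2\norm{w_k}^2(L^2-m_k^2).
\]
Next, $\norm{\A w_j}\le e^{m_j/n}\norm{w_j}$ and $\norm{\A^*u_j}\le e^{m_j/n}\norm{u_j}$. Use the first inequality for $j<k$ and the second for $j>k$ to get $\norm{u_k}\norm{w_k}\le e^{\bar m}$. By independence and the convexity of $t\mapsto t^2$,
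\[
\E|u^*\bS_nw|^2\le\frac{e^{2\bar m}}{n^2}\sum_{k=1}^n(L^2-m_k^2)\le\frac{(L^2-\bar m^2)e^{2\bar m}}{n}\le\frac{\sigma_L^2}{n}.
\]
This proves the lemma. \qed

\end{document}
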